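\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\TVs}{\mathrm{TV}_{\mathrm{st}}}
\newcommand{\TVc}{\mathrm{TV}_{\mathrm{c}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Universal rates for order statistics]{Universal rates of convergence for the extreme order statistics of random walks}
\author{Claude}
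\date{Autonomous unpublished manuscript}

\begin{abstract}
Pitman and Tang showed that, for fixed $K$, the first $K$ order statistics of an $n$-step random walk, measured from its minimum, converge in total variation. They obtained the rate $C_K n^{-1/4}$ for continuous increments with finite variance, and asked whether it is optimal. We prove that the distance is at most $4\sqrt{K/(n+1)}$, for all $K\le n$ and every exchangeable sequence of increments. For each centered random walk with finite positive variance, the order $\sqrt{K/n}$ is exact, uniformly in $K$. For every other random walk the distance is $o(n^{-1/2})$ when $K$ is fixed. For symmetric walks the best constant is $4/\pi$.
\end{abstract}
\maketitle

\textit{Key words:} Coupling, Feller chains, fluctuation theory, ladder variables, order statistics, random walk, total variation.

\smallskip
\textit{AMS 2020 Mathematics Subject Classification:} 60G50, 60G70, 60G09.

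\section{Introduction}

The ranked values of a random walk form a basic example of order statistics for strongly dependent variables. Their one-dimensional laws were found by Pollaczek \cite{Pol} and Wendel \cite{Wen}. Their joint behavior near an extreme has been studied more recently, both in statistical physics \cite{MMS,SM} and in probability \cite{PT22,PT,Vys}. This paper determines how fast the lowest values of a long walk approach their limit, and how many of them the limit describes.

Let $S_0=0$ and $S_k=X_1+\cdots+X_k$, where $X_1,X_2,\ldots$ is an infinite exchangeable sequence of real random variables. Write
\[
\underline S_n=M_{0,n}\le M_{1,n}\le\cdots\le M_{n,n}=\overline S_n
\]
for the ranked values of $S_0,\ldots,S_n$, and put $W_{k,n}:=M_{k,n}-M_{0,n}$. The \emph{Feller chains} $S^\uparrow$ and $S^\downarrow$ start at $0$. The first accumulates, in order, the increments $X_k$ for which $S_k>0$, and the second accumulates the others. One of the chains may have finite length. Let $0=W_0\le W_1\le\cdots$ be the ranked list of all the values $S_i^\uparrow$, $i\ge1$, and $-S_j^\downarrow$, $j\ge0$. With $d_{TV}$ the total variation distance between laws, normalized to be at most $1$, set
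\begin{align*}
\TV(K,n)&:=d_{TV}\big((W_{k,n})_{1\le k\le K},\,(W_k)_{1\le k\le K}\big),\\
\TVc(w,n)&:=d_{TV}\big((\#\{k: W_{k,n}\le v\})_{0\le v\le w},\,(\#\{k: W_k\le v\})_{0\le v\le w}\big).
\end{align*}
The first distance is unchanged if the order statistics are replaced by their gaps.

The main theorem of Pitman and Tang \cite[Theorem 1.1]{PT}, which builds on work of Feller \cite{Fel} and Bertoin \cite{Ber}, says that for nondegenerate walks both distances tend to $0$ when $K$ and $w$ are fixed. For independent and identically distributed (i.i.d.) increments with a continuous law and finite variance, they proved $\TV(K,n)\le C_Kn^{-1/4}$, with a constant depending on $K$ and on the law \cite[Proposition 1.6]{PT}. They posed the optimality of this rate as an open problem. We know of no later improvement.

Our main result is a bound that is uniform in $K$ and in the law of the increments. It also covers the times at which the low values occur. Break ties by giving the lower rank to the later time, and let $T_{k,n}$ be the time of $M_{k,n}$ minus the time of $M_{0,n}$. In the limit, attach the time $i$ to $S_i^\uparrow$ and the time $-j$ to $-S_j^\downarrow$, break ties in the same way, and let $T_k$ be the time attached to $W_k$. Define the space-time distance and the time span
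\begin{align*}
\TVs(K,n)&:=d_{TV}\big((W_{k,n},T_{k,n})_{1\le k\le K},\,(W_k,T_k)_{1\le k\le K}\big),\\
L_K&:=\max_{0\le k\le K}T_k-\min_{0\le k\le K}T_k .
\end{align*}

\begin{theorem}\label{thm:main}
Let $S$ be any real-valued walk with exchangeable increments $X_1,X_2,\ldots$
\begin{itemize}
\item[(i)] For all $1\le K\le n$,
\begin{equation}\label{eq:main}
\TV(K,n)\le\TVs(K,n)=\PP(L_K>n)\le 4\sqrt{\frac{K}{n+1}}.
\end{equation}
\item[(ii)] Let $\nu(w):=\EE(\#\{k\ge0:W_k\le w\}\mid\mathcal E)$, where $\mathcal E$ is the exchangeable $\sigma$-field. For all $w>0$ and $n\ge1$,
\[
\TVc(w,n)\le\EE\left[1\wedge\sqrt{\frac{8\nu(w)}{n+1}}\right].
\]
Almost surely, $\nu(w)<\infty$ unless all the increments vanish. For i.i.d.\ increments with $\PP(X_1=0)<1$, the bound is at most $C(1+w)/\sqrt n$, where $C$ depends only on the law of $X_1$.
\end{itemize}
\end{theorem}

So the Feller chains describe the lowest $o(n)$ order statistics of every walk, and any limit law for them transfers to the finite walk in that range. For example, the limit law of $\sqrt k\,(W_k-W_{k-1})$ for the Laplace walk \cite{PT22,SM} is also that of $\sqrt k\,(M_{k,n}-M_{k-1,n})$ whenever $k\to\infty$ and $k=o(n)$.

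The next theorem shows that these bounds have the right order, and identifies the random walks which attain it.

\begin{theorem}\label{thm:sharp}
Let $S$ have i.i.d.\ increments.
\begin{itemize}
\item[(i)] Suppose that
\begin{equation}\label{eq:var}
\EE X_1=0\quad\text{and}\quad \sigma^2:=\EE X_1^2\in(0,\infty).
\end{equation}
There are $c,w_0>0$, depending only on the law of $X_1$, such that for all $1\le K\le n$ and $w\ge w_0$,
\[
\TV(K,n)\ge c\sqrt{K/n}\quad\text{and}\quad \TVc(w,n)\ge c\min(1,w/\sqrt n).
\]
In particular, $\TV(K_n,n)\to0$ if and only if $K_n=o(n)$.
\item[(ii)] If \eqref{eq:var} fails, then $\sqrt n\,\TVs(K,n)\to0$ for every fixed $K$.
\end{itemize}
\end{theorem}

This settles the problem of Pitman and Tang: the optimal exponent is $1/2$. For large $K$, the space-time distance has exact asymptotics which do not depend on the increment law.

\begin{theorem}\label{thm:profile}
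Let $S$ have i.i.d.\ increments satisfying \eqref{eq:var}. If $K=K_n\to\infty$ with $K\le n$, then
\[
\TVs(K,n)\sim\Psi(K/n),\quad\text{where}\quad \Psi(t):=\frac2\pi\left(\arcsin\sqrt t+\sqrt{t(1-t)}\right).
\]
In particular, $K/L_K$ converges in law to the $\mathrm{Beta}(\frac12,\frac32)$ distribution.
\end{theorem}

The same asymptotics hold for $\TV(K,n)$ if the values of $X_1$ lie in a countable set that is linearly independent over $\mathbb Q$, such as $\{-1,\sqrt2\}$. Indeed, the $\mathbb Q$-linear map sending each of these values to $1$ recovers the times from the heights, so $\TV=\TVs$. Since $\Psi(t)\sim\frac4\pi\sqrt t$ as $t\to0$, the best constant in \eqref{eq:main} lies in $[4/\pi,4]$ for either distance. We do not determine it in general, but we do for symmetric walks.

\begin{proposition}\label{prop:sym}
Let $S$ have i.i.d.\ symmetric increments. For all $1\le K\le n$,
\begin{equation}\label{eq:sym}
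\TV(K,n)\le\frac4\pi\sqrt{\frac K{n+1}}.
\end{equation}
No smaller constant is valid for all symmetric laws and all $K\le n$.
\end{proposition}

Two earlier results are closely related. Majumdar, Mounaix and Schehr \cite{MMS} computed the law of $(W_1,T_1)$ for symmetric increments with a density, by cutting the path into three blocks. For increments of stable index $\alpha\in(1,2]$, their analysis gives $\PP(L_1>n)$ of order $n^{-1/\alpha}$. Siegmund-Schultze and von Weizs\"acker \cite{SW} proved a bound of a similar kind for a different quantity: any random walk crosses a given level at time $n$ with probability $O(n^{-1/2})$. Their method is symmetrization, which we do not use.

We work with the coupling of \cite{PT}. The new step is to bound its probability of failure twice, once through each of the two ladder processes. For an asymmetric walk either bound may be poor. But the Sparre Andersen factorization controls their product, whatever the increment law.

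\smallskip
{\bf Organization of the paper:}
Section \ref{sc2} sets up the Feller chains in space and time. Section \ref{sc3} treats general walks, and proves Theorems \ref{thm:main} and \ref{thm:sharp}(ii). Section \ref{sc4} treats centered walks with finite variance, and proves Theorems \ref{thm:sharp}(i) and \ref{thm:profile}. Section \ref{sc5} proves Proposition \ref{prop:sym}.

\section{Feller chains in space and time}\label{sc2}

This section collects the classical facts that we need, in a form which removes ties. Order the group $\GG:=\mathbb R\times\mathbb Z$ by
\[
(x,s)\prec(y,t)\iff x<y,\ \text{ or }\ x=y\text{ and }s>t.
\]
This order is total and translation invariant. We call the two coordinates height and time. A bold letter denotes a random point of $\GG$, and the plain letter denotes its height.

Put $\bS_k:=(S_k,k)$ and $\cS_n:=\{\bS_0,\ldots,\bS_n\}$. For $k\ge1$ we have $\bS_k\succ0$ if $S_k>0$, and $\bS_k\prec0$ otherwise. The least point of $\cS_n$ is $\bM_{0,n}=(\underline S_n,\alpha_n)$, where $\alpha_n$ is the last time of the minimum. Let $N_n^+:=\#\{1\le k\le n:S_k>0\}$ and $N_n^-:=n-N_n^+$, and define
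\begin{gather*}
\bU_n:=(S^\uparrow_{N_n^+},N_n^+),\qquad \bV_n:=(-S^\downarrow_{N_n^-},-N_n^-),\\
\bY_n:=\max(\bU_n,\bV_n),\qquad \bL_n:=\min(\bU_n,\bV_n),\qquad \cY_n:=\{\bY_0,\ldots,\bY_n\}.
\end{gather*}
Then $\bS_n=\bU_n-\bV_n$. For $n\ge1$, if $S_n>0$ then $\bY_n=\bU_n$ and $\bL_n=\bV_n=\bV_{n-1}$. Otherwise $\bY_n=\bV_n$ and $\bL_n=\bU_n=\bU_{n-1}$. Thus $\bY_n$ is the point added to the Feller chains at step $n$, and
\begin{equation}\label{eq:mono}
0\preceq\bL_n\preceq\bL_m\preceq\bY_m\quad\text{for }n\le m.
\end{equation}
The points $\bW_k=(W_k,T_k)$ are the points $\bY_m$, $m\ge0$, listed in increasing order. We check below that this listing exists.

\begin{lemma}[{\cite[XII.8]{Fel}, \cite{Ber}; see \cite[Lemma 2.1]{PT}}]\label{lem:feller}
For a walk with exchangeable increments and each $n\ge0$,
\[
(\cS_n-\bM_{0,n},\ \bS_n-\bM_{0,n},\ -\bM_{0,n})\stackrel d=(\cY_n,\bU_n,\bV_n).
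\]
\end{lemma}

Replacing $\bS$ by $-\bS$, in both coordinates, exchanges $\bU$ with $\bV$ and $N^+$ with $N^-$, and leaves $\bY$ unchanged. Lemma \ref{lem:feller} also holds for $-\bS$, as is seen by reversing the order of $X_1,\ldots,X_n$. We call this substitution \emph{reflection}.

Suppose now that the increments are i.i.d. Let $\tau_r^+$ and $\tau_r^-$, $r\ge0$, be the ascending and descending ladder epochs of $\bS$, with $\tau_0^\pm=0$ and $\tau^\pm:=\tau_1^\pm$. They are the strict ascending and weak descending ladder epochs of $S$. Put $\bH_r^\pm:=\pm\bS_{\tau_r^\pm}$, with $\bH_r^\pm:=\infty$ if $\tau_r^\pm=\infty$. Let
\[
\mu^\pm:=\sum_{r\ge0}\PP(\bH_r^\pm\in\cdot\,)
\]
be the renewal measures on $\GG$, and write
\begin{gather*}
a_n:=\PP(\tau^->n),\qquad b_n:=\PP(\tau^+>n),\\
A_N:=\sum_{n=0}^{N-1}a_n,\qquad B_N:=\sum_{n=0}^{N-1}b_n,\qquad h^\pm(w):=\mu^\pm([0,w]\times\mathbb Z).
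\end{gather*}
By reversal of increments, $\mu^+(\mathbb R\times\{n\})=a_n$ and $\mu^-(\mathbb R\times\{-n\})=b_n$. Reflection exchanges $\mu^+$ with $\mu^-$ and $a$ with $b$. The next lemma is a form of the Wiener--Hopf and Sparre Andersen factorizations \cite[Chapter XII]{Fel}.

\begin{lemma}\label{lem:WH}
For i.i.d.\ increments and measurable $F\ge0$,
\begin{equation}\label{eq:WH}
\sum_{n\ge0}\EE F(\bU_n,\bV_n)=\iint F(u,v)\,\mu^+(du)\,\mu^-(dv).
\end{equation}
Consequently $\PP(N_n^-=j)=b_ja_{n-j}$ and $\sum_{n\ge0}\PP(Y_n\le w)=h^+(w)h^-(w)$. Moreover,
\begin{equation}\label{eq:prod}
A_NB_N\le2N-1\quad\text{for }N\ge1.
\end{equation}
\end{lemma}

\begin{proof}
We have $\alpha_n=j$ if and only if $j$ is a descending ladder epoch, and $n-j$ is an ascending ladder epoch of the walk with increments $X_n,\ldots,X_{j+1}$. The two blocks are independent, and their ladder points are $-\bM_{0,n}$ and $\bS_n-\bM_{0,n}$. Summing over $j$ and $n-j$ and applying Lemma \ref{lem:feller} gives \eqref{eq:WH}. The next two formulas are special cases. Finally, $A_NB_N\le\sum_{n=0}^{2N-2}\sum_{j=0}^nb_ja_{n-j}=2N-1$.
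\end{proof}

If $\PP(X_1=0)<1$, each of $H_1^\pm$ lies in $(0,\infty]$ with positive probability, so $h^\pm(w)\le C(1+w)$. Lemma \ref{lem:WH} then gives $Y_n\to\infty$ almost surely. So the $\bW_k$ are well defined, and
\begin{equation}\label{eq:nu}
\nu(w)=h^+(w)h^-(w)\le C^2(1+w)^2.
\end{equation}
If $X_1=0$ almost surely, then $\bW_k=\bY_k=(0,-k)$, $L_K=K$ and $\nu(w)=\infty$. By de Finetti's theorem, the $\bW_k$ are well defined for all exchangeable increments.

\begin{lemma}\label{lem:exact}
For exchangeable increments, $L_K$ is the largest $m$ such that $\bY_m\in\{\bW_0,\ldots,\bW_K\}$, and $\TVs(K,n)=\PP(L_K>n)$ for $K\le n$.
\end{lemma}

\begin{proof}
Let $\ell$ be this largest index. The points $\bW_0,\ldots,\bW_K$ belong to $\cY_\ell$, so their times lie in $[-N_\ell^-,N_\ell^+]$. Both $\bU_\ell$ and $\bV_\ell$ are among them, since both belong to $\cY_\ell$ and are $\preceq\bY_\ell$. Hence $L_K=N_\ell^++N_\ell^-=\ell$.

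On $\{L_K\le n\}$, the lowest $K+1$ points of $\cY_n$ are $\bW_0,\ldots,\bW_K$. So Lemma \ref{lem:feller} gives $\TVs(K,n)\le\PP(L_K>n)$. The times $T_{0,n},\ldots,T_{K,n}$ never have span greater than $n$, which gives the opposite inequality.
\end{proof}

\section{Rates for general random walks}\label{sc3}

\subsection{Proof of Theorem \ref{thm:main}}
Assume for now that the increments are i.i.d.\ with $\PP(X_1=0)<1$. We treat the two parts together. In each case we define the set $I(P)$ of points that are low relative to a finite set $P\subset\GG$, a random time $L$, and a set $G\subset\GG$.
\begin{itemize}
\item[(a)] For part (i), $I(P)$ is the set of $z\in\GG$ with $\#\{p\in P:p\preceq z\}\le K$. Put $L:=L_K$ and $G:=\{(x,t):|t|<K\}$.
\item[(b)] For part (ii), $I(P)$ is the set of $z\in\GG$ whose height exceeds that of $\min P$ by at most $w$. Put $L:=\max\{m:Y_m\le w\}$ and $G:=\{(x,t):x\le w\}$.
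\end{itemize}
Let $\kappa^\pm:=\mu^\pm(G)$. So $(\kappa^+,\kappa^-)=(A_K,B_K)$ in case (a), and $\kappa^\pm=h^\pm(w)$ in case (b).

In both cases $I(P)$ is a lower set for $\prec$, it shrinks as $P$ grows, and $I(P+z)=I(P)+z$. Also, for every $n\ge0$,
\begin{equation}\label{eq:fail}
\{L>n\}=\{\bY_m\in I(\cY_n)\text{ for some }m>n\}.
\end{equation}
Write $I_n:=I(\cS_n)$. For measurable $\varphi\ge0$ we have
\begin{equation}\label{eq:ends}
\PP(0\in I_n)=\PP(\bV_n\in G),\qquad
\EE[\varphi(\bS_n);\bS_n\in I_n]=\EE[\varphi(\bU_n-\bV_n);\bU_n\in G].
\end{equation}
In case (b) this is Lemma \ref{lem:feller}. In case (a) we have $\{0\in I_n\}=\{N_n^-<K\}$, and reversing $X_1,\ldots,X_n$ fixes $\bS_n$ and turns $\{\bS_n\in I_n\}$ into $\{N_n^+<K\}$.

Split $\PP(L>n)=p_n^++p_n^-$, where
\[
p_n^+:=\PP(L>n,\ S_{n+1}>0),\qquad p_n^-:=\PP(L>n,\ S_{n+1}\le0).
\]
Reflection exchanges these two quantities, so it suffices to study $p_n^+$. We first express it through the original walk.

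\begin{lemma}\label{lem:event}
We have $p_n^+=\PP(E_n)$, where $E_n$ is the event that, for some $m>n$,
\[
\bS_{n+1}\succ0,\ \ldots,\ \bS_m\succ0\quad\text{and}\quad\bS_m\in I_n.
\]
\end{lemma}

\begin{proof}
Suppose $S_{n+1}>0$, and let $\rho:=\inf\{m>n:S_m\le0\}$. For $n<m<\rho$ we have $\bY_m=\bV_n+\bS_m$. For $m\ge\rho$, \eqref{eq:mono} gives $\bY_m\succeq\bL_\rho=\bU_{\rho-1}=\bY_{\rho-1}$. Since $I(\cY_n)$ is a lower set, only the times $n<m<\rho$ matter in \eqref{eq:fail}. So $\{L>n,S_{n+1}>0\}$ is the event obtained from $E_n$ by replacing $I_n$ with $I(\cY_n-\bV_n)$. By Lemma \ref{lem:feller}, $(\cY_n-\bV_n,\bS_n)$ has the same law as $(\cS_n,\bS_n)$. Both pairs are independent of the increments after time $n$.
\end{proof}

The first estimate uses only that the starting point of the walk is low on $E_n$.

\begin{lemma}\label{lem:first}
For $N\ge1$,
\begin{equation}\label{eq:first}
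\sum_{n<N}p_n^+\le\sum_{n<N}\PP(0\in I_n)\le\kappa^-A_N.
\end{equation}
In case (a), for $K\le n$,
\begin{equation}\label{eq:point}
p_n^+\le\PP(N_{n+1}^-<K,\ S_{n+1}>0)\le a_{n+1}B_K.
\end{equation}
\end{lemma}

\begin{proof}
On $E_n$ we have $S_{n+1}>0$, and $0\in I_n$ because $I_n$ is a lower set. This gives the first inequality in each display. For $n<N$ the time coordinate of $\bU_n$ is less than $N$, so \eqref{eq:ends} and \eqref{eq:WH} give the second inequality in \eqref{eq:first}.

Next let $m=n+1$, and for $0\le k<m$ put
\[
q_k:=\PP(N_m^-=k,\ S_m>0)=\PP(N_m^-\le k)-\PP(N_{m-1}^-\le k-1).
\]
By Lemma \ref{lem:WH},
\begin{equation}\label{eq:rec}
q_0=a_m,\qquad q_k-q_{k-1}=(b_k-b_{k-1})a_{m-k}.
\end{equation}
Both $a$ and $b$ are nonincreasing, so $q_k-q_{k-1}\le(b_k-b_{k-1})a_m$. Hence $q_k\le a_mb_k$, and summing over $k<K$ completes the proof.
\end{proof}

The second estimate has the roles of the two ladder processes exchanged. Its proof reverses the block that ends at a future minimum, as in Tanaka's construction \cite{Tan}. For $y,z\in\GG$ with $z\succ0$, define
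\[
\psi(y):=1(y\succ0)\,\PP(\bH_1^-\succeq y),\qquad
f(z):=\sum_{g\ge0}\EE[\psi(\bS_g+z);\ \bS_g+z\in I_g].
\]
With $\psi(-\infty):=0$, the renewal property gives, for $y\succ0$ and $R\ge1$,
\begin{equation}\label{eq:tele}
\sum_{r<R}\EE\psi(y-\bH_r^-)=\sum_{r<R}\PP(\bH_r^-\prec y\preceq\bH_{r+1}^-)=\PP(y\preceq\bH_R^-).
\end{equation}

\begin{lemma}\label{lem:second}
We have $f(z)\le\kappa^+$ for all $z\succ0$, and for $N\ge1$,
\begin{equation}\label{eq:second}
\sum_{n<N}p_n^+\le\EE\big[(\tau^+\wedge N)f(\bH_1^+);\ \tau^+<\infty\big]\le\kappa^+B_N.
\end{equation}
\end{lemma}

\begin{proof}
If $\bS_g+z\in I_g$ then $\bS_g\in I_g$. So by \eqref{eq:ends}, \eqref{eq:WH} and \eqref{eq:tele},
\[
f(z)\le\int_G\mu^+(du)\int\psi(u+z-v)\,\mu^-(dv)\le\mu^+(G)=\kappa^+.
\]
Since $\EE(\tau^+\wedge N)=B_N$, this also gives the second inequality in \eqref{eq:second}.

For $0\le g<m$, let $C_{g,m}$ be the event that the following three conditions hold:
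\begin{enumerate}
\item $\bS_g\prec\bS_m$, and $\bS_m\prec\bS_j$ for $g<j<m$;
\item $\bS_m\succ0$ and $\bS_m\in I_g$;
\item the first point after time $m$ that is $\prec\bS_m$, if there is one, is $\preceq0$.
\end{enumerate}
We claim that, almost surely, $E_n\subset\bigcup_{g\le n<m}C_{g,m}$. On $E_n$, take $\rho$ as in Lemma \ref{lem:event}, and let $\bS_m$ be the least of the points $\bS_j$ with $n<j<\rho$. It exists even if $\rho=\infty$, because a nondegenerate random walk tends to $+\infty$ almost surely on the event that it is bounded below. Then $0\prec\bS_m\in I_n$, and (3) holds. Let $g$ be the last time before $m$ with $\bS_g\prec\bS_m$. It exists because $\bS_0=0$, and $g\le n$ by the choice of $m$. So (1) holds, and (2) follows from $I_n\subset I_g$. This proves the claim.

A pair $(g,m)$ satisfies $g\le n<m$ for at most $(m-g)\wedge N$ values of $n<N$. Hence
\begin{equation}\label{eq:union}
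\sum_{n<N}p_n^+\le\sum_{\ell\ge1}(\ell\wedge N)\sum_{g\ge0}\PP(C_{g,g+\ell}).
\end{equation}
Put $m=g+\ell$. The increments up to time $g$, those from $g+1$ to $m$, and those after $m$ form three independent blocks. Condition (1) says that the reversed middle block has first ascending ladder epoch $\ell$, and its ladder point is then $z=\bS_m-\bS_g$. Given the first two blocks, conditions (2) and (3) hold with probability $\psi(\bS_g+z)1(\bS_g+z\in I_g)$. Therefore
\[
\sum_{g\ge0}\PP(C_{g,g+\ell})=\EE[f(\bH_1^+);\ \tau^+=\ell].
\]
Inserting this in \eqref{eq:union} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:first} and \ref{lem:second}, $\sum_{n<N}p_n^+\le\min(\kappa^-A_N,\kappa^+B_N)$. Reflection leaves this minimum unchanged, so it bounds $\sum_{n<N}p_n^-$ as well. Using \eqref{eq:prod}, we obtain
\begin{equation}\label{eq:key}
\EE(L\wedge N)\le2\min(\kappa^-A_N,\kappa^+B_N)\le2\sqrt{\kappa^+\kappa^-A_NB_N}\le\sqrt{8\kappa^+\kappa^-N}.
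\end{equation}
Taking $N=n+1$ and applying Markov's inequality gives
\[
\PP(L>n)\le\sqrt{\frac{8\kappa^+\kappa^-}{n+1}}.
\]
In case (a), $\kappa^+\kappa^-=A_KB_K\le2K$ by \eqref{eq:prod} again, so $\PP(L_K>n)\le4\sqrt{K/(n+1)}$. In case (b), $\kappa^+\kappa^-=\nu(w)$, so $\PP(L>n)\le1\wedge\sqrt{8\nu(w)/(n+1)}$.

These two bounds hold trivially if $X_1=0$ almost surely, with $L=\infty$ in case (b). For exchangeable increments they therefore hold conditionally on $\mathcal E$, by de Finetti's theorem. Part (i) now follows from Lemma \ref{lem:exact}. Part (ii) follows from \eqref{eq:nu} and the coupling bound $\TVc(w,n)\le\PP(L>n)$ supplied by Lemma \ref{lem:feller}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(ii)}
We may assume $\PP(X_1=0)<1$. Fix $K$ and work in case (a). It suffices to prove $\EE(L_K\wedge N)=o(\sqrt N)$. Suppose instead that $\EE(L_K\wedge N)\ge\varepsilon\sqrt N$ along a subsequence, for some $\varepsilon>0$. By \eqref{eq:key} and \eqref{eq:prod}, along this subsequence
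\begin{equation}\label{eq:balanced}
\frac{\varepsilon}{2K}\sqrt N\le A_N,\,B_N\le\frac{4K}{\varepsilon}\sqrt N.
\end{equation}
Hence $a_n,b_n\to0$. So all ladder epochs are finite, and the walk oscillates. This excludes a finite nonzero mean. As \eqref{eq:var} fails, we must have $\EE X_1^2=\infty$.

We first show that $f(z)$ is small when $z$ is high. A path contributing to $f(z)$ has $0\prec\bS_g+z\in I_g$, and so $0\in I_g$ and $\bS_g\in I_g$. Split it at $\alpha_g$ as in Lemma \ref{lem:WH}. Say that $\alpha_g$ is the $r$th descending ladder epoch, and $g-\alpha_g$ is the $s$th ascending ladder epoch of the reversed final block. Then $\cS_g$ has at least $r+1$ points $\preceq0$ and at least $s+1$ points $\preceq\bS_g$. Hence $r,s<K$. Taking the two ladder processes independent and using \eqref{eq:tele}, we get
\begin{equation}\label{eq:fsmall}
f(z)\le\sum_{s<K}\sum_{r<K}\EE\psi(\bH_s^++z-\bH_r^-)\le K\,\PP(z\preceq\bH_K^-).
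\end{equation}

Next, at most one cyclic shift of $(X_1,\ldots,X_m)$ has $\tau^+=m$. Indeed, if $\tau^+=m$ and $0<j<m$, then the shift by $j$ has the partial sum $S_m-S_j>0$ at step $m-j$. Thus $\PP(\tau^+=m,H_1^+\le x)\le m^{-1}\PP(|S_m|\le x)$. In \eqref{eq:second}, use $f\le K$ when $H_1^+\le x$, and \eqref{eq:fsmall} otherwise. This gives
\begin{equation}\label{eq:split}
\sum_{n<N}p_n^+\le K\sum_{m\ge1}\frac{m\wedge N}{m}\,\PP(|S_m|\le x)+KB_N\,\PP(H_K^->x).
\end{equation}

It is classical that infinite variance implies $\PP(|S_m|\le x)=o(m^{-1/2})$ \cite{Ess}. To recall why, let $\phi$ be the characteristic function of $X_1$. Fatou's lemma, applied to $X_1-X_2$, gives $(1-|\phi(t)|^2)/t^2\to\infty$ as $t\to0$. For large fixed $x$, Esseen's concentration inequality and dominated convergence then give
\[
\sqrt m\,\PP(|S_m|\le x)\le Cx\int_{|s|\le\sqrt m/x}|\phi(s/\sqrt m)|^m\,ds\longrightarrow0.
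\]
So the first term on the right of \eqref{eq:split} is $o(\sqrt N)$. Divide by $\sqrt N$, let $N\to\infty$ along the subsequence using \eqref{eq:balanced}, and then let $x\to\infty$. We find that $\sum_{n<N}p_n^+=o(\sqrt N)$ along the subsequence. By reflection the same holds for $p_n^-$, which is a contradiction. \qed

\section{Rates for centered walks with finite variance}\label{sc4}

In this section the increments are i.i.d.\ and satisfy \eqref{eq:var}. We use the notation of case (a). Constants depend only on the law of $X_1$. The following results are known.

\begin{lemma}\label{lem:known}
Assume \eqref{eq:var}.
\begin{itemize}
\item[(i)] {\rm\cite[XII.7 and XVIII.5]{Fel}} The strict and weak ladder heights have finite means, and there is $\gamma\in(0,\infty)$ such that
\[
a_n\sim\frac{\gamma}{\sqrt{\pi n}},\qquad b_n\sim\frac1{\gamma\sqrt{\pi n}},\qquad \EE H_1^-=\frac{\gamma\sigma}{\sqrt2}.
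\]
\item[(ii)] {\rm\cite{Pol,Wen}} With $S'$ an independent copy of $S$, we have $M_{K,n}\stackrel d=\overline S_K+\underline S'_{n-K}$.
\item[(iii)] {\rm\cite[Proposition 1.2 and its proof]{PT}} With $S_m^-:=\max(-S_m,0)$,
\[
\EE W_{K,n}-\EE W_K=\sum_{m=n-K+1}^n\frac{\EE S_m^-}{m}.
\]
\end{itemize}
\end{lemma}

The probability $\PP(-\underline S_m\le y)$ is nonincreasing in $m$. So \eqref{eq:first} in case (b) and Lemma \ref{lem:known}(i) give the standard bound
\begin{equation}\label{eq:stay}
\PP(-\underline S_m\le y)\le\frac{h^-(y)A_{m+1}}{m+1}\le\frac{C(1+y)}{\sqrt{m+1}},\qquad y>0,\ m\ge0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:sharp}(i)}
The means of $W_{K,n}$ and $W_K$ differ by at least a constant times $K/\sqrt n$. We show that a fixed part of this difference comes from values of order $\sqrt K$.

First let $K\le\lceil n/2\rceil$, so that $n-K+1\ge n/2$. Let $\widetilde W$ be the height of the $(K+1)$st lowest point of $\cY_n$. Then $\widetilde W\stackrel d=W_{K,n}$, and $\widetilde W\ge W_K$ with equality on $\{L_K\le n\}$. Put
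\[
\delta(x):=\PP(W_{K,n}>x)-\PP(W_K>x)=\PP(W_K\le x<\widetilde W).
\]
By the central limit theorem and Fatou's lemma, there is $c_1>0$ with $\EE S_m^-\ge c_1\sqrt m$ for all $m\ge1$. So Lemma \ref{lem:known}(iii) gives
\begin{equation}\label{eq:mass}
\int_0^\infty\delta(x)\,dx\ge\frac{c_1K}{\sqrt n}.
\end{equation}

Let $y=\lambda\sqrt K$ with $\lambda\ge1$. On $\{L_K>n\}$, \eqref{eq:mono} and \eqref{eq:fail} show that $\bV_n$ or $\bU_n$ belongs to $I(\cY_n)$. Therefore
\begin{equation}\label{eq:tail}
\int_{2y}^\infty\delta(x)\,dx\le\EE[(\widetilde W-2y)^+;\bV_n\in I(\cY_n)]+\EE[(\widetilde W-2y)^+;\bU_n\in I(\cY_n)].
\end{equation}
By reflection it suffices to bound the first term. By Lemma \ref{lem:feller}, it equals
\begin{equation}\label{eq:two}
\EE[(W_{K,n}-2y)^+;N_n^-<K]\le\EE(M_{K,n}-y)^++\EE[(-\underline S_n-y)^+;N_n^-<K].
\end{equation}
Lemma \ref{lem:known}(ii) and \eqref{eq:stay} give
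\[
\EE(M_{K,n}-y)^+\le\EE\big[\overline S_K;\ \overline S_K>y,\ -\underline S'_{n-K}\le\overline S_K\big]\le\frac C{\sqrt n}\,\EE\big[\overline S_K^{\,2};\overline S_K>y\big].
\]
Doob's inequality for the submartingale $(S_k-y/2)^+$ yields
\[
\EE\big[\overline S_K^{\,2};\overline S_K>y\big]\le4\,\EE\big[((\overline S_K-y/2)^+)^2\big]\le16\,\EE\big[((S_K-y/2)^+)^2\big]\le K\eta(\lambda),
\]
where $\eta(\lambda):=16\sup_{k\ge1}\EE[S_k^2/k;\,S_k>\lambda\sqrt k/2]$. The variables $S_k^2/k$ are uniformly integrable, since they converge in law and have the same mean as their limit. So $\eta(\lambda)\to0$ as $\lambda\to\infty$.

For the last term of \eqref{eq:two}, note that $S_m=U_m-V_m\ge-V_m$. Hence $-\underline S_n\le Z:=\max_{j\le N_n^-}(-S_j^\downarrow)$. By Lemma \ref{lem:feller}, $(Z,N_n^-)$ has the law of $(\overline S_{\alpha_n}-S_{\alpha_n},\alpha_n)$. Put $e_k:=\EE[(\overline S_k-S_k-y)^+;\alpha_k=k]$. Splitting at the minimum, first with horizon $n$ and then with horizon $K$, we bound this term by
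\begin{align*}
\sum_{k<K}e_ka_{n-k}&\le\frac{a_{n-K+1}}{a_K}\sum_{k<K}e_ka_{K-k}
\le\frac{a_{n-K+1}}{a_K}\,\EE(\overline S_K-\underline S_K-y)^+\\
&\le C\sqrt{\frac Kn}\ \frac{\EE(\overline S_K-\underline S_K)^2}{y}\le\frac{C'K}{\lambda\sqrt n}.
\end{align*}

So the right side of \eqref{eq:tail} is at most $C(\eta(\lambda)+1/\lambda)K/\sqrt n$. Fix $\lambda$, independently of $K$ and $n$, so that this is at most $c_1K/(2\sqrt n)$. By \eqref{eq:mass}, there is $x\in[0,2\lambda\sqrt K]$ with
\begin{equation}\label{eq:lower}
\delta(x)\ge\frac{c_1}{4\lambda}\sqrt{\frac Kn}.
\end{equation}
Since $\TV(K,n)\ge\delta(x)$, the first assertion follows for $K\le\lceil n/2\rceil$. It extends to all $K\le n$ because $\TV(K,n)$ is nondecreasing in $K$.

Finally, the event $\{W_K>x\}$ is determined by the counting process at $x$, and likewise for $W_{K,n}$. So $\TVc(w,n)\ge\delta(x)$ whenever $x\le w$. For $w\ge w_0:=2\lambda$, apply \eqref{eq:lower} with $K=\min(\lfloor w^2/w_0^2\rfloor,\lceil n/2\rceil)$ to get the second assertion. \qed

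\subsection{Proof of Theorem \ref{thm:profile}}
We prove $p_n^+\sim\frac12\Psi(K/n)$. The same argument applies to $p_n^-$ by reflection, and Lemma \ref{lem:exact} then gives the theorem. By passing to subsequences, we may assume that $K/n\to t\in[0,1]$.

The upper bound will come from \eqref{eq:point}. For a lower bound, let $\epsilon(x)$ be the supremum over $y\ge0$ of the probability that the first value of $S$ below $-y$ is below $-y-x$. Let $H$ be the size of the first strict descending ladder height. It has finite mean, and its renewal measure gives bounded mass to unit intervals. Hence
\[
\epsilon(x)\le C\sum_{j\ge0}\PP(H>x+j)\longrightarrow0\quad\text{as }x\to\infty.
\]
Fix $x>0$. On $\{M_{K,n}\wedge S_n>x\}$, run the walk after time $n$ until it first falls below $M_{K,n}\wedge S_n$. If it passes this level by at most $x$, then $E_n$ occurs. So
\begin{equation}\label{eq:over}
p_n^+\ge(1-\epsilon(x))\,\PP(M_{K,n}>x,\ S_n>x).
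\end{equation}
Note that $M_{K,n}>x$ if and only if at most $K$ of the values $S_0,\ldots,S_n$ are $\le x$.

\smallskip
\emph{The case $t>0$.} Let $\beta$ be a standard Brownian motion, and let $\Gamma$ be the time it spends below $0$ during $[0,1]$. By Donsker's theorem, both $\PP(N_{n+1}^-<K,S_{n+1}>0)$ and $\PP(M_{K,n}>x,S_n>x)$ converge to
\[
\PP(\Gamma\le t,\ \beta_1>0)=\int_0^t\frac{1-u}{\pi\sqrt{u(1-u)}}\,du=\frac12\Psi(t).
\]
Here we used L\'evy's arcsine law and the known identity $\PP(\beta_1>0\mid\Gamma)=1-\Gamma$ \cite{PY}. The identity also follows from \eqref{eq:rec}: for a Gaussian walk $a_k=b_k=\binom{2k}{k}4^{-k}$, and the solution is $q_k=(1-k/m)b_ka_{m-k}$. Letting $x\to\infty$ in \eqref{eq:over} completes this case.

\smallskip
\emph{The case $t=0$.} By \eqref{eq:point} and Lemma \ref{lem:known}(i),
\[
p_n^+\le a_{n+1}B_K\sim\frac2\pi\sqrt{K/n}\sim\frac12\Psi(K/n).
\]
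For the lower bound we need the following known estimate, whose proof we include. If $y=y_n\to\infty$ and $y=o(\sqrt n)$, then
\begin{equation}\label{eq:surv}
\PP(-\underline S_n<y)\ge(1-o(1))\sqrt{\frac2\pi}\,\frac y{\sigma\sqrt n}.
\end{equation}
Fix $\theta\in(0,1)$ and put $R:=\lfloor\theta y/\EE H_1^-\rfloor$. Splitting at the minimum gives
\[
\PP(-\underline S_n<y)=\sum_{r\ge0}\EE\big[a_{n-\tau_r^-};\ \tau_r^-\le n,\ H_r^-<y\big]\ge a_nR\,\PP(\tau_R^-\le n,\ H_R^-<y).
\]
The last probability tends to $1$. Indeed, $\PP(H_R^-<y)\to1$ by the law of large numbers, and $\PP(\tau_R^->n,H_R^-<y)\le\PP(-\underline S_n<y)\to0$ by Donsker's theorem. Lemma \ref{lem:known}(i) now gives \eqref{eq:surv} on letting $\theta\uparrow1$.

By Lemma \ref{lem:known}(ii), $\PP(M_{K,n}>x)=\PP(-\underline S'_{n-K}<\overline S_K-x)$. The variables $\overline S_K/(\sigma\sqrt K)$ converge in law to $|\beta_1|$. Realize this convergence almost surely, and apply \eqref{eq:surv} and Fatou's lemma. We obtain
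\begin{equation}\label{eq:quant}
\liminf\sqrt{n/K}\ \PP(M_{K,n}>x)\ge\sqrt{2/\pi}\ \EE|\beta_1|=2/\pi.
\end{equation}

It remains to show that the condition $S_n>x$ in \eqref{eq:over} costs little. Let $m=\lfloor n/2\rfloor$. On $\{M_{K,n}>x,S_n\le x\}$ we have $N_m^-<K$, and fewer than $K$ of the sums $S_n-S_{n-j}$, $1\le j\le m$, are positive. These two events involve disjoint sets of increments. So for large $n$,
\[
\PP(M_{K,n}>x,\ S_n\le x)\le\PP(N_m^-<K)\,\PP(N_m^+<K)\le A_KB_K\,a_{m-K}b_{m-K}=O(K/n).
\]
Together with \eqref{eq:over} and \eqref{eq:quant}, this gives $\liminf\sqrt{n/K}\,p_n^+\ge(1-\epsilon(x))\,2/\pi$. Let $x\to\infty$ to conclude. \qed

\section{Rates for symmetric random walks}\label{sc5}

For a symmetric walk the two ladder processes are balanced, and the pointwise estimate \eqref{eq:point} is enough.

\begin{proof}[Proof of Proposition \ref{prop:sym}]
Suppose first that the law of $X_1$ is also continuous. By Sparre Andersen's theorem \cite[XII.7--8]{Fel}, $a_k=b_k=u_k:=\binom{2k}k4^{-k}$. We have $\sum_{k<K}u_k=2Ku_K$, and $u_k\le(\pi k)^{-1/2}$ for $k\ge1$. So \eqref{eq:point} and its reflection give
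\begin{equation}\label{eq:cont}
\PP(L_K>n)\le4Ku_Ku_{n+1}\le\frac4\pi\sqrt{\frac K{n+1}}.
\end{equation}
On $\{L_K\le n\}$, the sets $\cY_N$ with $N\ge n$ all have the same $K+1$ lowest points. So the right side of \eqref{eq:cont} also bounds
\[
d_{TV}\big((W_{k,n})_{1\le k\le K},\,(W_{k,N})_{1\le k\le K}\big)\quad\text{for every }N\ge n.
\]

For a general symmetric law, apply this to the increments $X_i+\varepsilon Z_i$, where the $Z_i$ are independent standard Gaussian variables, independent of the walk. Order statistics are continuous functions of the increments, and $d_{TV}$ is lower semicontinuous under weak convergence. So the bound survives as $\varepsilon\to0$. Letting $N\to\infty$ and using Theorem \ref{thm:main} proves \eqref{eq:sym}.

To see that the constant is optimal, we construct symmetric laws for which the heights reveal $L_K$. For each $d$, let $X_1$ be uniform on $\{\pm x_1,\ldots,\pm x_d\}$, where the $x_i$ are linearly independent over $\mathbb Q$. Choose these sets so that the laws converge weakly to the standard Gaussian law as $d\to\infty$.

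Expand each of the first $K$ order statistics, measured from the minimum, as an integer combination of the $x_i$. Let $J$ be the number of $x_i$ that appear in at least one expansion. For $(W_{k,n})_{1\le k\le K}$ we always have $J\le n$. For $(W_k)_{1\le k\le K}$ we have $J\ge L_K$, provided that $L_K\le N$ and $|X_1|,\ldots,|X_N|$ are distinct. Indeed, by the proof of Lemma \ref{lem:exact}, the heights $U_{L_K}$ and $V_{L_K}$ are among $W_0,\ldots,W_K$, and together they involve each of $X_1,\ldots,X_{L_K}$ exactly once.

Let $F_N$ be the event that $\bY_m\in I(\cY_n)$ for some $n<m\le N$, in case (a). By \eqref{eq:fail}, these events increase to $\{L_K>n\}$. Testing the two laws on $\{J>n\}$ and using Theorem \ref{thm:main}, we get
\[
\TV(K,n)\ge\PP(F_N)-4\sqrt{K/N}-N^2/d.
\]
The indicator of $F_N$ is a function of $(X_1,\ldots,X_N)$ which is locally constant off finitely many hyperplanes. So $\PP(F_N)$ converges to its Gaussian value as $d\to\infty$. Now let $N\to\infty$. It follows that the supremum of $\TV(K,n)$ over symmetric laws is at least the value of $\PP(L_K>n)$ for the Gaussian walk. By Theorem \ref{thm:profile}, that value is asymptotic to $\frac4\pi\sqrt{K/n}$ when $K\to\infty$ and $K=o(n)$.
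\end{proof}

\end{document}
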